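# Analytical Self-Force Regularization for Generic Kerr Orbits, with an Error Bound at Every Post-Newtonian Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hikida et al. showed how to regularize the scalar self-force on a Schwarzschild geodesic analytically, as a formal post-Newtonian (PN) series. We extend their method to a subextremal Kerr black hole and to arbitrary smooth multi-periodic orbits, including eccentric and inclined geodesics, and we prove an error bound. For every $\ell_0\ge0$, the regularized force equals the contribution of the spheroidal modes $\ell\le\ell_0$, plus a local term, plus an error $O(v^{2\ell_0+3})$. The local term is a finite sum of residues of an explicit rational function of $\ell$, so no regularization parameters are needed. It derives from a Lagrangian with coefficients in $\mathbb Q[\pi^2]$. As an application, we obtain the conservative spin-orbit self-force on a generic orbit through 3.5PN order.

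## §1. Introduction

Extreme mass ratio inspirals are expected to be eccentric and inclined, and their central black holes to rotate. Accurate waveforms require the conservative self-force along such orbits. The parameter space is large, which makes analytical expressions valuable.

The self-force is exerted by the regular field $\psi^R=\psi^{\rm ret}-\psi^S$ of Detweiler and Whiting [3]. The retarded field is most easily found in the frequency domain, whereas $\psi^S$ is defined locally in time. Hikida et al. [1, 2] reconciled the two for a scalar charge in Schwarzschild spacetime. They split the Green function into an $\tilde S$-part, which is a power series in frequency and hence local in time, and an $\tilde R$-part, which involves finitely many multipoles at each PN order.

The same strategy underlies later analytical work, in which low multipoles come from the series of Mano, Suzuki and Takasugi (MST) [4] and the rest from a general-$\ell$ solution [5]. In Kerr spacetime it has given conservative quantities to high order for circular [6] and eccentric [7] equatorial orbits. For generic orbits the averaged dissipative effects are known to 6PN order [8], and the scalar self-force has been computed numerically [9].

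As far as we know, two gaps remain. First, there is no analytical regularization for generic Kerr orbits. The spheroidal harmonics depend on frequency, and the sum over $m$ must be done away from the equator for general $\ell$. Castillo et al. [10] recently singled out this sum as an issue for inclined orbits. Second, each mode is expanded in the velocity $v$ before the sum over $\ell$ is taken. That expansion is not uniform in $\ell$, and we know of no proof that the outcome approximates the true self-force, even for $a=0$.

This paper closes both gaps for a scalar charge. The idea of the splitting and the symmetry $\ell\to-\ell-1$ are taken from Ref. [1]. We also use effective sources [11], extended homogeneous solutions [12], and a version of the parity argument behind mode-sum regularization [13].

In §2 we decompose the Green function and carry out the sum over $m$. In §3 we state and prove the main result and compute the spin-orbit force. Conclusions are given in §4, and the estimates in three appendices.

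## §2. Decomposition of the Green function in Kerr spacetime

We use Boyer–Lindquist coordinates and Gaussian units, and fix $a/M\in(-1,1)$. Put

$$\rho=r-M,\qquad \kappa^2=M^2-a^2,\qquad \Delta=\rho^2-\kappa^2,\qquad \mathbf x=\rho\,\mathbf n(\theta,\varphi).$$

A charge $q$ moves along $\mathbf z(t)=\rho_0\mathbf n_0$. With $\mathcal P=(r^2+a^2\cos^2\theta)\Box$, its field obeys

$$\mathcal P\psi=-4\pi J,\qquad J=\mu\,\delta(\rho-\rho_0)\,\delta_{S^2}(\mathbf n,\mathbf n_0),\qquad \mu=q\,\frac{d\tau}{dt}. \tag{2.1}$$

On functions proportional to $e^{-i\omega t+im\varphi}$, we have $\mathcal P=\partial_\rho\Delta\partial_\rho+W-\mathcal A$, where

$$W=\omega^2(\Delta+4Mr)+\frac{(2Mr\omega-am)^2}{\Delta},\qquad \mathcal A=-\nabla^2_{S^2}+a^2\omega^2\sin^2\theta. \tag{2.2}$$

The normalized spheroidal harmonics satisfy $\mathcal AS_{\ell m}=(\Lambda^2-\frac14)S_{\ell m}$. Writing $L=\ell+\frac12$, we have $L^2\le\Lambda^2\le L^2+a^2\omega^2$.

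The retarded Green operator $\mathsf G(\omega)$ obeys $\mathcal P\mathsf G=-4\pi$. Its kernel, with respect to $d\rho\,d\Omega$, is

$$4\pi\sum_{\ell m}g_{\ell m\omega}(\rho,\rho')\,S_{\ell m}(\mathbf n)\,S^*_{\ell m}(\mathbf n').$$

Here $g=g^>\propto\phi_{\rm up}(\rho)\phi_{\rm in}(\rho')$ for $\rho>\rho'$, and $g=g^<(\rho,\rho')=g^>(\rho',\rho)$ for $\rho<\rho'$. We extend $g^>$ and $g^<$ to all radii as homogeneous solutions.

We need one global fact about waves on Kerr. In units $M=1$, $\mathsf G(\omega)$ exists for all real $\omega$, and there are constants $C,p$ such that

$$\|\mathsf G(\omega)f\|_{L^2(4\le r\le R)}\le C\,R^p(1+|\omega|)^p\,\|f\|_{H^p} \tag{2.3}$$

for all $R\ge5$ and all $f$ supported in $4\le r\le R$. This is a weak form of the known weighted resolvent estimates. It combines mode stability [14] with the uniform low-frequency and polynomial high-frequency bounds, collected for all $|a|<M$ by Hintz [15]. Below, $C$ and $p$ may change from line to line.

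Fix an integer $\ell_0\ge0$ and put $N=2\ell_0+2$. We split $\mathsf G=\mathsf G^{\tilde S}+\mathsf G^{\tilde R}$ by setting

$$g^{\tilde R}=\tfrac12(g^>+g^<)\quad(\ell\le\ell_0),\qquad g^{\tilde R}=0\quad(\ell>\ell_0). \tag{2.4}$$

The $\tilde R$-part is smooth and solves the homogeneous equation in each argument. Unlike the splitting of Ref. [1], this one does not involve the renormalized angular momentum.

From now on the unit of length is the orbital radius. For PN counting, $\omega$ has *weight* one, while $M$ and $a$ have weight two.

### 2.1. The radial series

For a homogeneous radial solution $\phi$, the function $w=\frac12+\Delta\phi'/(\rho\phi)$ satisfies

$$\rho w'+w^2+\frac{\kappa^2}{\Delta}\Big(w-\frac12\Big)^2=\Lambda^2-W. \tag{2.5}$$

In these variables,

$$g^{>}=\frac{1}{\rho'\,[w_{\rm in}-w_{\rm up}](\rho')}\exp\int_{\rho'}^{\rho}\Big(w_{\rm up}-\frac12\Big)\frac{y\,dy}{\Delta(y)}, \tag{2.6}$$

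and $g^<$ has $w_{\rm in}$ in the exponent instead.

Equation (2.5) has the formal solution

$$w(\Lambda)=\Lambda+\sum_{j+k>0}w_{jk}\,(\omega\rho)^j(M/\rho)^k. \tag{2.7}$$

Each $(2\Lambda+j-k)w_{jk}$ is a polynomial in $\Lambda$, $m$, $a/M$ and the earlier coefficients. Hence $w_{jk}$ is polynomial in $m$ and rational in $\Lambda$. Through weight $N$, its poles lie at integer values of $2\Lambda$ with $|2\Lambda|\le N$.

Let $g^>(\Lambda,m)$ be the series obtained from (2.6) with $w_{\rm in}=w(\Lambda)$ and $w_{\rm up}=w(-\Lambda)$. The corresponding series for $g^<$ is then $-g^>(-\Lambda,m)$.

### 2.2. The sum over $m$

Define

$$C_L=\frac12\cos\theta+\frac1{2L}\Big(\sin\theta\,\partial_\theta+\frac12\cos\theta\Big).$$

Commuting $\nabla^2_{S^2}$ with $\cos\theta$ shows that $C_LY_{\ell m}$ and $C_{-L}Y_{\ell m}$ are the parts of $\cos\theta\,Y_{\ell m}$ of degree $\ell+1$ and $\ell-1$. Raising and then lowering gives

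$$C_{-L-1}C_LY_{\ell m}=\frac{(L+\frac12)^2-m^2}{4L(L+1)}\,Y_{\ell m}. \tag{2.8}$$

The opposite order gives the same factor with $L\to-L$. A lowering step that leaves the range $\ell\ge|m|$ gives zero, so these formulas hold for all $\ell$ and $m$.

Now apply Rayleigh–Schrödinger perturbation theory to $a^2\omega^2\sin^2\theta$ at fixed $m$, where the spectrum is simple. Every step, including normalization, uses only the operators $C$, factors like (2.8), and division by level spacings $p(2L+p)$ with $p$ even and nonzero. The substitution $L\to-L$ exchanges raising with lowering and $p$ with $-p$, so it leaves the procedure unchanged. Therefore

$$S_{\ell m}=T\,Y_{\ell m},\qquad \Lambda=L\lambda,$$

where $T$ is a series in $a^2\omega^2$ of differential operators in $\theta$, and $\lambda$ is a scalar series. Their coefficients are polynomial in $m$. They are *even* rational functions of $L$, with poles only at integers.

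Since all dependence on $m$ is now polynomial, we may replace $m$ by $-i\partial_\varphi$ and use the addition theorem. The series for $4\pi\sum_mg^>S_{\ell m}S^*_{\ell m}$ becomes

$$\mathcal K(L)=2L\,g^>(L\lambda,m)\,T\,T'\,P_{L-1/2}(\mathbf n\cdot\mathbf n')\Big|_{m\to-i\partial_\varphi}=\sum_{j,k}\omega^jM^k\,\mathcal K_{jk}(L;\mathbf x,\mathbf x'), \tag{2.9}$$

where $T'$ acts on $\mathbf n'$. The Taylor coefficients of the Legendre function are even polynomials in $L$:

$$P_{L-1/2}(\cos\gamma)=\sum_{p\ge0}\frac{(-\sin^2\frac\gamma2)^p}{p!^2}\prod_{i=1}^p\Big[L^2-\big(i-\tfrac12\big)^2\Big].$$

With $s=\ln(\rho/\rho')$, two properties follow.

1. The series for $\rho<\rho'$ is $\mathcal K(-L)$.
2. At $\mathbf n=\mathbf n'$, any derivative of $\mathcal K_{jk}(L)$ is $e^{-Ls}$ times a finite sum of terms, each a rational function of $L$ times an analytic function of $s$. The poles lie at integers or half-integers. For $j+2k\le N$, the half-integer poles satisfy $|L|\le\ell_0+\frac12$.

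The next statement, proved in Appendix A, controls these series uniformly in $\ell$.

**Proposition.** Fix a compact shell in $\rho>0$ and let $\eta=|\omega|+M^{1/2}$. For small $M$ and $|\omega|\le M^{1/5}$,

$$\mathsf G^{\tilde S}(\omega)=\sum_{j+2k\le N}\omega^jM^k\,\mathsf K_{jk}+O(\eta^{N+1}) \tag{2.10}$$

as an operator from $C^p$ functions supported in the shell to $C^1$ functions on it, for some $p$. The kernel of $\mathsf K_{jk}$ is a sum over $\ell$. For $\ell>\ell_0$ the summand is $\mathcal K_{jk}(\pm L)$ when $\rho\gtrless\rho'$. For $\ell\le\ell_0$ it is ${\rm sgn}(s)$ times a smooth function.

## §3. Computation of the self-force

### 3.1. The force in the time domain

We consider orbits of the form

$$M=v^2,\qquad \mathbf z(t)=\mathbf Z(\vartheta),\qquad \vartheta=v\,\Upsilon t\in\mathbb T^d, \tag{3.1}$$

where $\Upsilon\in\mathbb R^d$ and $\mathbf Z$ is smooth with $|\mathbf Z|\ge1$. Both may vary with $v$, provided that $\Upsilon$, $\mathbf Z$ and each derivative of $\mathbf Z$ stay bounded. Bound Kerr geodesics of fixed eccentricity and inclination have this form with $d=3$ [16]. Accelerated and resonant orbits are allowed.

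Write $J=\sum_nJ_ne^{-in\cdot\vartheta}$ and $\omega_n=v\,n\cdot\Upsilon$. As usual, the retarded field is $\sum_ne^{-in\cdot\vartheta}\mathsf G(\omega_n)J_n$. Define

$$\psi^{\tilde R}=\sum_{|n|\le v^{-1/2}}e^{-in\cdot\vartheta}\,\mathsf G^{\tilde R}(\omega_n)J_n, \tag{3.2}$$

$$\psi_L(t,\mathbf x)=\frac12\sum_{j+2k\le N}M^k(i\partial_t)^j\Big\{\mu(t)\,\big[\mathcal K_{jk}(L)+\mathcal K_{jk}(-L)\big]\big(\mathbf x,\mathbf z(t)\big)\Big\}. \tag{3.3}$$

On the worldline, $\psi_L$ and its derivatives are even rational functions of $L$, by property 2. For such a function we put

$$\mathscr S[f]=\frac12\sideset{}{'}\sum{\rm Res}\,\big[\pi\tan(\pi L)f(L)\big]. \tag{3.4}$$

The primed sum runs over all poles except $L=\pm(\ell+\frac12)$ with $\ell>\ell_0$. It has finitely many terms.

**Theorem.** Let $\partial$ denote $1$, $\partial_t$ or a Cartesian derivative $\partial_i$. For every $\ell_0\ge0$, uniformly along the worldline,

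$$\boxed{\;\partial\psi^R=\partial\psi^{\tilde R}+\mathscr S[\partial\psi_L]+q\,O(v^{2\ell_0+3})\;} \tag{3.5}$$

The implied constant depends only on $\ell_0$, $a/M$, and bounds on $\Upsilon$, $\mathbf Z$ and finitely many derivatives of $\mathbf Z$.

Thus the modes $\ell\le\ell_0$ determine the self-force $q\nabla_\alpha\psi^R$ through $(\ell_0+1)$PN order. They may be evaluated exactly by the MST series. The exponent cannot be raised, since the multipole $\ell_0+1$ exerts a radiation reaction of order $v^{2\ell_0+3}$.

### 3.2. Subtraction of the $S$-part

We now prove the theorem, expanding in $v$ at fixed $\mathbf Z$ and $\Upsilon$. Appendix B shows that, in a tube of fixed radius about the worldline,

$$\psi^S=A\,Q^{-1/2}. \tag{3.6}$$

Here $A$ and $Q$ are smooth in $(\vartheta,\mathbf x,v)$. The function $Q$ vanishes to second order at $\mathbf x=\mathbf Z$, and equals $|\mathbf x-\mathbf Z|^2$ at $v=0$. Hence $\psi^S$ depends smoothly on $v$ as an integrable function. Each of its Taylor coefficients in $v$ is a smooth function divided by an odd power of $|\mathbf x-\mathbf Z|$.

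**Reduction to a smooth source.** Let $\chi(\mathbf x-\mathbf Z)$ be a cutoff supported in the tube and equal to one near the worldline. Define $J^{\rm eff}$ by

$$\mathcal P(\chi\psi^S)=-4\pi(J-J^{\rm eff}). \tag{3.7}$$

It is smooth in $(\vartheta,\mathbf x,v)$ and supported in a fixed shell. Its harmonics therefore decay faster than any power of $|n|$, uniformly in $v$. Since $\mathsf G\mathcal P=-4\pi$ on compactly supported distributions, $\psi^R=\mathsf GJ^{\rm eff}$ near the worldline.

By (2.3) and elliptic regularity in the shell, $\mathsf G(\omega_n)$ loses only a fixed power of $|n|/v$. The harmonics $|n|>v^{-1/2}$ thus contribute less than any power of $v$.

For the remaining harmonics the Proposition applies, with $\eta\le Cv(1+|n|)$. Also $\mathsf G^{\tilde R}J^{\rm eff}_n=\mathsf G^{\tilde R}J_n$, by (3.7) and the homogeneous equation. Summing over $n$, and restoring the negligible high harmonics in the polynomial terms, we obtain

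$$\psi^R=\psi^{\tilde R}+\mathsf KJ^{\rm eff}+O(v^{N+1}),\qquad \mathsf K=\sum_{j+2k\le N}M^k(i\partial_t)^j\,\mathsf K_{jk}. \tag{3.8}$$

The same estimate holds for first derivatives.

**Return to the point source.** The mode kernels of $\mathsf K_{jk}$ are smooth on each side of $s=0$, with all derivatives polynomially bounded in $L$. So $\mathsf K_{jk}$ and its transpose map test functions continuously to smooth functions, and $\mathsf K$ acts on compactly supported distributions.

Expanding $\mathsf G^{\tilde S}\mathcal P=-4\pi$ gives $\mathsf K\mathcal P=-4\pi$ through weight $N$. Hence, near the worldline and at each order in $v$ up to $v^N$,

$$\mathsf KJ^{\rm eff}=\mathsf KJ-\psi^S. \tag{3.9}$$

The left side is smooth. To find its value on the worldline, we apply $\partial$, set $\mathbf x=e^{\pm s}\mathbf z(t)$ with $s>0$, average over the two signs, and take the constant term as $s\to0$. The right side has three pieces.

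*(i) The singular field.* Along this line, each coefficient of $\partial\psi^S$ is a smooth function of $s$ divided by an odd power of $|s|$. The average contains only odd powers of $s$, so it has no constant term.

*(ii) The modes $\ell\le\ell_0$.* Each is ${\rm sgn}(s)$ times a smooth function, so the average tends to zero.

*(iii) The modes $\ell>\ell_0$.* Their sum converges exponentially for $s\neq0$. Use property 2 and Taylor expand in $s$ to an order high enough that the summed remainder tends to zero. By property 1, a term $R(L)s^pe^{-Ls}$ has the average

$$\tfrac12\big[R(L)+(-1)^pR(-L)\big]\,s^pe^{-Ls}. \tag{3.10}$$

For integers $n\ge0$, in terms of the Hurwitz zeta function,

$$\sum_{\ell>\ell_0}L^ne^{-Ls}=\frac{n!}{s^{n+1}}+\zeta\big(-n,\ell_0+\tfrac32\big)+O(s). \tag{3.11}$$

The decaying part of a rational function contributes at most $O(\ln s)$ to such a sum. So for $p>0$, only a term $L^{p-1}$ in the bracket could yield a constant. There is none, because the bracket has parity $(-1)^p$.

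For $p=0$, the terms (3.10) add up to $f(L)e^{-Ls}$, where $f=\partial\psi_L$ on the worldline. Split $f$ into an even polynomial and a part that is $O(L^{-2})$.

The second part contributes $\sum_{\ell>\ell_0}f$. This equals $\mathscr S[f]$, because the residues of $\pi\tan(\pi L)f$ then sum to zero and $\pi\tan\pi L$ has residue $-1$ at each half-integer. A monomial $L^{2n}$ contributes

$$\zeta\big(-2n,\ell_0+\tfrac32\big)=-\sum_{\ell\le\ell_0}L^{2n}=\mathscr S[L^{2n}],$$

since $\zeta(-2n,\frac12)=0$.

Thus $\partial\mathsf KJ^{\rm eff}=\mathscr S[\partial\psi_L]$ on the worldline through order $v^N$. Together with (3.8), this proves (3.5). ∎

### 3.3. The local part is Lagrangian

The equation of motion follows from the action $-\int(m_0-q\psi^R)\,d\tau$, with $m_0$ the bare mass and $\psi^R$ held fixed in the variation.

**Corollary.** The contribution of the local term in (3.5) to this equation is the Euler–Lagrange expression of

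$$\mathcal L=\tfrac12\,\mu\,\mathscr S[\psi_L]. \tag{3.12}$$

This Lagrangian is a polynomial, with coefficients in $\mathbb Q[\pi^2]$, in $M$, $a$, $1/\rho_0$, and in $\rho_0$, $\mathbf n_0$, $\mu$ and their time derivatives.

*Proof.* The radial equation is invariant under $(\omega,m)\to(-\omega,-m)$, and $g^>+g^<$ is symmetric in $\rho,\rho'$. So the kernel in (3.3) is invariant under $(\omega,\mathbf x,\mathbf x')\to(-\omega,\mathbf x',\mathbf x)$. For each $\ell>\ell_0$, varying $\frac12\int\mu\psi_L\,dt$ is therefore the same as varying $\int\mu\psi_L\,dt$ with the field fixed.

This is an identity between rational functions of $L$, and the linear map $\mathscr S$ preserves it. Finally, the Laurent coefficients of $\pi\tan\pi L$ at integers and half-integers lie in $\mathbb Q[\pi^2]$. ∎

The local force therefore has a conserved energy and axial angular momentum. For the full conservative force, a Hamiltonian formulation is known [17]. Equation (3.12) gives its local part explicitly.

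### 3.4. The spin-orbit force

The conservative field is obtained by replacing $g$ with ${\rm Re}\,g$. We compute its part odd in $a$, at fixed $\mathbf z(t)$, through weight seven. The odd part of $\mu$ does not contribute. It has weight five, and through weight two the conservative regular field is that of flat space, which vanishes.

The mode $\ell=0$ is even in $a$. Appendix C shows that, to this order, the odd part of every mode $\ell\ge1$ is given by the general-$\ell$ series. We may therefore use (3.4) with $\ell_0=0$.

Put $B=4Mam\omega$. The relevant terms of $W$ are $\omega^2\rho^2-B/\rho-BM/\rho^2$. Integrating (2.7) gives

$$2L\,g^>=(\rho\rho')^{-1/2}e^{-Ls}\,\Phi_{-L}(\rho)\,\Phi_L(\rho'),$$

$$\Phi_L=1-\frac{\omega^2\rho^2}{4(L+1)}-\frac{B}{(2L-1)\rho}-\frac{BM}{4(L-1)\rho^2}+\frac{(2L+5)\,B\omega^2\rho}{4(L+1)(4L^2-1)}.$$

The poles at $L=\pm1$ are simple, so $\tan\pi L$ removes them. In particular, the term $BM$ contributes nothing. At $L=\frac12$ the odd part of $2Lg^>$ has residue

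$$-\frac{B}{2\rho\rho'}\Big[1-\frac12\omega^2(\rho+\rho')^2\Big].$$

There $\partial_\varphi P_{L-1/2}\simeq(L-\frac12)\,\partial_\varphi\ln(1+\mathbf n\cdot\mathbf n')$. The product $f$ is regular, and $\mathscr S[f]=-f(\frac12)$.

Replacing $B$ by $4Ma\,\partial_t\partial_\varphi$, we find that the field and its gradient on the worldline are given, up to $O(v^8)$, by

$$\psi^R_{\rm odd}=\frac{2Ma}{\rho}\,\partial_t\partial_\varphi\left\{\frac{\mu h}{\rho_0}+\frac12\,\partial_t^2\,\frac{\mu(\rho+\rho_0)^2h}{\rho_0}\right\},\qquad h=\ln(1+\mathbf n\cdot\mathbf n_0). \tag{3.13}$$

Now insert $\mu^2\simeq q^2(1-2M/\rho_0-\dot{\mathbf z}^2)$ in (3.12) and drop total derivatives. With $\mathbf a$ directed along the spin axis, the Lagrangian through 3.5PN order is

$$\mathcal L_{\rm odd}=q^2M\,\mathbf a\cdot\left[\frac{\mathbf n_0\times\dot{\mathbf n}_0}{\rho_0^2}\Big(\frac12+\dot{\mathbf z}^2-\frac M{\rho_0}\Big)-\dot{\mathbf n}_0\times\ddot{\mathbf n}_0\right]. \tag{3.14}$$

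No equation of motion has been used. The terms of (3.13) linear in the metric perturbation should also follow from the weak-field Green function of Chu and Starkman [18]. The vanishing of the $M^2a$ term lies beyond that approximation.

Two comparisons are available. First, for a circular equatorial geodesic, (3.13) gives $F_r\simeq-q^2aM^{3/2}r_0^{-9/2}$. This has the sign and power found numerically by Warburton and Barack [19].

Second, we can test the residue formula against a known transcendental term. For $a=0$, the coefficient of $M^2\omega^2$ in $2L\rho\,g(\rho,\rho)$ is

$$\frac{7}{2L^2}-\frac{4L^2+3}{16L^2(L^2-1)}+\frac{4L^2-3}{8(L^2-1)^2}.$$

Its double poles have coefficients $\frac{59}{16}$ at $L=0$ and $\frac1{32}$ at $L=\pm1$. Off the diagonal, these coefficients are symmetric solutions of the flat static equation, so they acquire the factor $\cosh Ls$. The $\pi^2$ part of the summed kernel is thus

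$$\frac{\pi^2M^2\omega^2}{32\sqrt{\rho\rho'}}\,\big[59\,P_{-1/2}+\cosh s\;P_{1/2}\big].$$

On a circular orbit of frequency $\Omega$, $\omega^2P_{L-1/2}\to\frac12\Omega^2(L^2-\frac14)$. This gives the term $\frac{7\pi^2}{64}\,q^2M^2\Omega^2/r_0^2$ in $F_r$, in agreement with Eq. (3.3) of Ref. [2].

## §4. Conclusions and discussion

We have extended analytical self-force regularization from Schwarzschild geodesics to arbitrary multi-periodic orbits in Kerr spacetime. At each PN order, the sum over $m$ is done by the addition theorem, and the regularized sum over $\ell$ by finitely many residues. The result approximates the Detweiler–Whiting self-force with the error stated in (3.5). For scalar fields, this also justifies expanding the modes before summing them.

The theorem has limits. It is an asymptotic statement and makes no claim about convergence as $\ell_0\to\infty$. Its constants are not explicit, and uniformity as $|a|\to M$ is not shown. The local term is defined for any worldline, but the error bound does not cover scattering orbits.

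The gravitational case remains open. It would require spin-weighted versions of §2.2 and Appendix A, together with control of the gauge in which the singular field is subtracted.

## Appendix A. Proof of the Proposition

For $\ell\le\ell_0$, we have $g^{\tilde S}=\frac12{\rm sgn}(s)(g^>-g^<)$. The difference $g^>-g^<$ is the homogeneous solution with value $0$ and $\Delta\partial_\rho=-1$ at $\rho=\rho'$. It is analytic in $(\omega,M)$, which settles these modes. Now let $\ell>\ell_0$, so that $2\Lambda\ge N+1$.

**The Riccati estimate.** Put $X=|\omega|\rho$, $U=M/\rho$ and $\epsilon=X+U$. We work on the interval from $\rho_{\rm i}=M/\delta$ to $\rho_{\rm o}=\delta/|\omega|$, with $\delta$ a small constant. For $\omega=0$, take $\rho_{\rm o}$ arbitrarily large.

Let $w_\pm$ be the series $w(\pm\Lambda)$ truncated at weight $N$. Every divisor in the recursion has modulus at least $2\Lambda/(N+1)$, and $|m|\le\Lambda$. Induction gives $w_{jk}=O(\Lambda)$, so $w_\pm=\pm\Lambda+O(\Lambda\epsilon)$.

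The residual $\mathcal E$ of $w_\pm$ in (2.5) contains only monomials of weight greater than $N$. Those without $U$ are even in $X$, and $N$ is even. Hence

$$|\mathcal E|\le C\Lambda^2\Big(X^{N+2}+\sum_{k=1}^{N/2}X^{N+1-2k}U^k+U^{N/2+1}\Big). \tag{A.1}$$

Let $w$ be an exact solution and $\xi=w-w_\pm$. While $|\xi|\le\Lambda/2$,

$$\rho\,\xi'=\big[\mp2\Lambda-\xi+O(\Lambda\epsilon)\big]\xi-\mathcal E. \tag{A.2}$$

Take the lower sign, and suppose that $|\xi(\rho_{\rm o})|\le\Lambda/2$. For small $\delta$, the bracket has real part at least $\Lambda$, and $|\mathcal E|<\Lambda^2/2$. So $|\xi|\le\Lambda/2$ persists as $\rho$ decreases, and Gronwall's inequality gives

$$|\xi(\rho)|\le C\Lambda\Big(\frac\rho{\rho_{\rm o}}\Big)^\beta+C\int_\rho^{\rho_{\rm o}}\Big(\frac\rho y\Big)^\beta|\mathcal E|\,\frac{dy}y \tag{A.3}$$

with $\beta=\Lambda$.

We claim that (A.3) also holds with $\beta=N+1$. This is immediate if $\Lambda\ge N+1$. For the finitely many other $\ell$, (A.3) shows that $\int|\xi|\,d\rho/\rho$ is bounded, as is $\int\epsilon\,d\rho/\rho$. The rate in (A.2) can then be improved to $2\Lambda\ge N+1$ at the cost of a constant.

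Insert (A.1), with $\rho$ in the fixed shell. The first monomial contributes $O(\Lambda^2|\omega|^{N+2}\rho_{\rm o})=O(\Lambda^2|\omega|^{N+1})$. The others grow more slowly than $y^{N+1}$, so their integrals converge. Therefore

$$\xi=O(\Lambda^2\eta^{N+1}). \tag{A.4}$$

For the upper sign, assume $|\xi(\rho_{\rm i})|\le\Lambda/2$ and integrate outward. No power of $U$ in (A.1) exceeds $N/2+1<N+1$, so (A.4) follows again.

**Bounded $\ell$.** Let $\ell\le\ell_1$, with $\ell_1$ chosen below. We check that the physical solutions satisfy these initial bounds.

At fixed $\rho/M$, the in-going Frobenius solution is analytic in $M\omega$. At $\omega=0$ it is

$$\Big(\frac{\rho-\kappa}{\rho+\kappa}\Big)^{iam/2\kappa}{}_2F_1\Big(-\ell,\ell+1;1+\frac{iam}\kappa;\frac{\kappa-\rho}{2\kappa}\Big).$$

The second factor is a polynomial of degree exactly $\ell$, so $w_{\rm in}\to L$ as $\rho/M\to\infty$.

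At fixed $|\omega|\rho$, the Volterra equation for the up-going solution shows that $w_{\rm up}$ tends to its flat-space Hankel value as $M\omega\to0$. That value tends to $-L$ as $|\omega|\rho\to0$. For $\omega=0$, $w_{\rm up}\to-L$ at infinity.

Both initial bounds therefore hold if we first choose $\delta$ small and then $M\omega$ small.

**Large $\ell$.** For $\ell>\ell_1$, use instead the two solutions with $\xi=0$ at the respective endpoints. Let $g^0$ be the Green function built from them by (2.6). These solutions are real, with $w\ge\Lambda/4$ and $w\le-\Lambda/4$ respectively.

Let $f$ be supported in the shell and put $u=g^0f$. For large $\ell_1$, $u$ and $\rho u'$ are $O(L\eta^{\Lambda/10}\|f\|_\infty)$ at $\rho\sim\eta^{\pm1/2}$. If $\chi$ is a cutoff that falls to zero at those radii, then

$$gf=\chi u+g\,[\mathcal P,\chi]u .$$

Apply (2.3) to the last term, using the radial equation to estimate derivatives. This costs a fixed power of $L/M$. Since $\eta\le2M^{1/5}$, a large enough $\ell_1$, independent of $\delta$, makes that term $O(L^p\eta^{N+1}\|f\|_\infty)$ in $C^1$ on the shell. So we may replace $g$ by $g^0$.

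**Summation.** In both cases (A.4) holds for the functions entering (2.6). On the relevant side of $s=0$, the real part of the exponent is bounded above uniformly in $\ell$, and $|w_{\rm in}-w_{\rm up}|\ge\Lambda/2$. Replacing $w$ by $w_\pm$, and Taylor expanding in $\omega$, $M$ and $\Lambda-L$, therefore changes $g$ and $\partial_\rho g$ by $O(L^p\eta^{N+1})$.

At fixed $m$, the unperturbed eigenvalues of $\mathcal A$ are separated by at least 2, and the perturbation has norm $a^2\omega^2$. So the eigenvalues and projectors are analytic in $a^2\omega^2$ on a disc independent of $\ell$ and $m$.

By elliptic regularity, the projection of a $C^p$ function has $C^1$ norm decaying like a power of $L$ that grows with $p$. For large $p$ the errors can be summed over $\ell$ and $m$, which proves (2.10). ∎

## Appendix B. Form of the singular field

The singular Green function is $\frac12\mathsf U\,\delta(\sigma)-\frac12\mathsf V\,\Theta(\sigma)$, where $\sigma$ is the world function [3]. In the shell, the metric is analytic in $\mathbf x$, $M$ and $a$, and it is flat at $M=a=0$. Hence $\sigma$, $\mathsf U$ and $\mathsf V$ are analytic in all these variables on a fixed neighbourhood of the diagonal [20].

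Take the source point at time $t+t_1$, at position $\mathbf Z(\vartheta+v\Upsilon t_1)$. Then $\sigma$ is smooth in $(t_1,\vartheta,\mathbf x,v)$, and $\partial_{t_1}^2\sigma$ is close to $-1$. The Morse lemma with parameters gives a smooth variable $y$, replacing $t_1$, such that $2\sigma=Q-y^2$. The critical value $Q$ is smooth, is nonnegative, vanishes on the worldline, and equals $|\mathbf x-\mathbf Z|^2$ at $v=0$.

For some smooth functions $A_1$ and $A_2$, the integral along the worldline is then

$$\psi^S=\frac{A_1(\sqrt Q)+A_1(-\sqrt Q)}{\sqrt Q}+\int_{-\sqrt Q}^{\sqrt Q}A_2(y)\,dy .$$

Multiplied by $\sqrt Q$, this is a smooth even function of $\sqrt Q$. By Whitney's theorem it is a smooth function of $Q$, which gives (3.6).

## Appendix C. Low multipoles in the spin-orbit force

The theorem with $\ell_0=3$ covers the modes $\ell\ge4$, so it remains to treat $\ell=1,2,3$. Let $D$ be the difference between $w$ at $a$ and at $-a$. By (2.5), it obeys the linear equation

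$$\rho D'+\Big[w_a+w_{-a}+\frac{\kappa^2}\Delta\,(w_a+w_{-a}-1)\Big]D=\frac{2Br}\Delta .$$

The source has weight five, so the bracket is needed only through weight two. For all $\ell\ge1$, Appendix A with $N=2$ shows that the bracket equals its formal value through that weight, up to $O(X^3+XU+U^2)$. It also bounds the propagator of this equation with exponent $\beta=3$.

Subtract the formal solution for $D$ through weight seven, and integrate as in (A.3). The residual contributes $O(\eta^8)$, and two endpoint terms remain.

At $\rho_{\rm o}$, the Volterra equation gives $D=O(B\omega)$, because the perturbation is of short range. Its effect in the shell is $O(B\omega^4)$, which is negligible.

At $\rho_{\rm i}$, $D$ equals its static value plus $O(M\omega)$. Its effect in the shell is the static solution, which is $O(M^3)$, plus $O(\eta^8)$. At $\omega=0$, reversing $a$ conjugates the in-going solution, so this static term is purely imaginary. In (2.6) it multiplies quantities that are real through weight two.

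Hence the odd part of ${\rm Re}\,g$ agrees with the general-$\ell$ series up to $O(\eta^8)$, as used in §3.4.
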